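\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\conj}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\mathrm{e}_p}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nD}[1]{\|#1\|_{\cD}}

\title{A Short Proof of the Classification of Correlation Testable\\ Affine Invariant Properties on $\F_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

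\begin{document}
\maketitle

\begin{abstract}
Gowers uniformity norms detect, from a fixed number of queries, whether a function on $\F_p^n$ correlates with a polynomial of a given degree less than $p$. Hatami and Lovett proved a converse. If correlation with a consistent, sparse, affine invariant family can be tested with $q\le p+1$ queries, then on unbiased functions it is equivalent to a Gowers norm.

We give a short proof of their theorem. Its main point is that an unbiased function which is uncorrelated with the family stays uncorrelated after taking a tensor product with any bounded function. Of the deep results behind the original proof we keep only the inverse theorem for the Gowers norms. We need no regularization of polynomial factors, no theory of true complexity, and no analogue of the Erd\H{o}s--Lov\'asz--Spencer theorem.
\end{abstract}

\noindent{\sc Keywords:} property testing, Gowers norms, affine invariance.

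\tableofcontents

\section{Introduction}

Property testing asks what can be learned about a function from a few of its values. The subject grew out of the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}, and was developed into a general theory in~\cite{RS,GGR}. Kaufman and Sudan~\cite{KS} later singled out invariance under affine maps as the feature shared by the standard algebraic examples.

A test usually separates the members of a family from the functions that are far from it. In the high error regime the task is to separate the functions that have some correlation with the family from those that have almost none. As in proximity oblivious testing~\cite{GR}, one test with a fixed number of queries has to serve for all levels of correlation. The uniformity norms of Gowers~\cite{Gow} supply such tests for low degree polynomials, and Hatami and Lovett~\cite{HL} showed that, when the field is large enough, affine invariant families give nothing essentially different. The purpose of this article is to give a simpler proof of that result.

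\subsection{Notations}

The prime $p$ is fixed, $\ep(a):=e^{2\pi i a/p}$ for $a\in\F_p$, and $\D:=\{z\in\C:|z|\le1\}$. Complex conjugation is written $\conj$. A \emph{space} is a nonzero finite dimensional vector space over $\F_p$, and $V,W$ always stand for spaces. Italic letters $f,g$ are complex valued functions, and upright letters $\ff,\rg$ are $\F_p$-valued functions. Random variables are uniform and independent unless we say otherwise.

We put $\ip{f,g}:=\E[f(X)\overline{g(X)}]$ and $\|f\|_2^2:=\ip{f,f}$. The \emph{correlation} of $f$ with a set $D$ of $\F_p$-valued functions on the same space is
$$\|f\|_{u(D)}:=\max_{\rg\in D}|\ip{f,\ep(\rg)}|,$$
or $0$ if $D$ is empty. For $f:V\to\C$ and $g:W\to\C$, the function $f\otimes g$ on $V\times W$ is $(x,y)\mapsto f(x)g(y)$. We write $\Poly_k(V)$, or just $\Poly_k$, for the polynomials $V\to\F_p$ of degree at most $k$.

\subsection{Gowers Uniformity Norms}

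Let $\Delta_yf(x):=f(x+y)\overline{f(x)}$. For $k\ge1$, the \emph{Gowers norm} of $f:V\to\C$ is given by
$$\|f\|_{U^k}^{2^k}:=\E\left[\Delta_{Y_1}\cdots\Delta_{Y_k}f(X)\right].$$
It is a semi-norm, and $\|f\|_{U^1}=|\E f|$. For any functions $f_S:V\to\C$ indexed by $S\subseteq\{1,\dots,k\}$ we have the Gowers--Cauchy--Schwarz inequality~\cite{Gow}:
\begin{equation}\label{eq:GCS}
\Big|\E\prod_S\conj^{k-|S|}f_S\Big(X+\sum_{i\in S}Y_i\Big)\Big|\le\prod_S\|f_S\|_{U^k}.
\end{equation}
It implies $\|f\|_{u(\Poly_k)}\le\|f\|_{U^{k+1}}$. The converse is due to Bergelson, Tao and Ziegler. We use it as a black box, as is done in~\cite{HL}.

\begin{theorem}[Inverse theorem~\cite{BTZ,TZ}]\label{thm:inverse}
Let $1\le k<p$ and $\eta>0$. There is $\gamma>0$ such that, on every space $V$, every $f:V\to\D$ with $\|f\|_{U^{k+1}}\ge\eta$ has $\|f\|_{u(\Poly_k)}\ge\gamma$.
\end{theorem}

\subsection{Correlation testable properties}

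Let $\cD=(D_n)_{n\in\N}$, where $D_n$ is a set of functions $\F_p^n\to\F_p$. A \emph{test with $q$ queries} consists of a distribution $\mu_n$ on $(\F_p^n)^q$ for each $n$, and a map $\Gamma:\F_p^q\to[0,1]$. On input $\ff:\F_p^n\to\F_p$ it draws $(X_1,\dots,X_q)\sim\mu_n$ and accepts with probability $\Gamma(\ff(X_1),\dots,\ff(X_q))$. The tests of~\cite{HL} are those in which $\Gamma$ is $\{0,1\}$-valued. By adding an unused query if necessary, we always assume $q\ge2$.

\begin{definition}[Correlation testable properties]\label{def:test}
The family $\cD$ is \emph{correlation testable with $q$ queries} if some test with $q$ queries has the following property. For each $\eps>0$ there are $\delta>0$ and $0\le\theta^-<\theta^+\le1$ such that, for all large $n$, the probability of accepting $\ff:\F_p^n\to\F_p$ is
\begin{itemize}
\item at least $\theta^+$ whenever $\|\ep(\ff)\|_{u(D_n)}\ge\eps$;
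\item at most $\theta^-$ whenever $\|\ep(\ff)\|_{u(D_n)}\le\delta$.
\end{itemize}
\end{definition}

Following~\cite{HL}, we call $\cD$ a \emph{proper dual} if it satisfies three conditions.
\begin{itemize}
\item {\bf A1 (Consistency).} If $\rg\in D_n$ and $m>n$, then $x\mapsto\rg(x(1),\dots,x(n))$ lies in $D_m$.
\item {\bf A2 (Affine invariance).} If $\rg\in D_n$ and $B$ is an affine bijection of $\F_p^n$, then $\rg\circ B\in D_n$.
\item {\bf A3 (Sparsity).} $|D_n|\le p^{o(p^n)}$.
\end{itemize}
A sequence $(\ff_n:\F_p^n\to\F_p)_{n\in\N}$ is \emph{unbiased} if $\E[\ep(\ff_n)]\to0$.

\begin{theorem}[Main theorem; Hatami and Lovett~\cite{HL}]\label{thm:main}
Let $\cD$ be a proper dual that is correlation testable with $q$ queries, where $p\ge q-1$. Then there is $0\le k\le q-2$ such that every unbiased sequence $(\ff_n)$ satisfies
$$\lim_{n\to\infty}\|\ep(\ff_n)\|_{u(D_n)}=0\iff\lim_{n\to\infty}\|\ep(\ff_n)\|_{U^{k+1}}=0.$$
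Moreover $k\ge1$, unless all the functions in $\cD$ are constant.
\end{theorem}

The range stated in~\cite{HL} is $1\le k\le q-1$, and families of constants are set aside there during the proof. The exception is necessary: for such a family, $\ff_n(x)=x(1)$ violates the equivalence for every $k\ge1$.

The only earlier proof we know of is the original one. Besides Theorem~\ref{thm:inverse}, it uses the theorem that biased polynomials have bounded rank~\cite{GT09,KL}, decompositions over polynomial factors of high rank, the true complexity and invariance theorems of~\cite{HL2}, and an arithmetic version of a theorem of Erd\H{o}s, Lov\'asz and Spencer~\cite{ELS}. None of these is needed below. Apart from Theorem~\ref{thm:inverse}, we quote only the basic properties of Gowers norms listed above and Hoeffding's inequality.

Several of our steps adapt known arguments. The passage from tests to averages over linear forms (Lemma~\ref{lem:local}) condenses Sections 6.1 and 6.2 of~\cite{HL}, and that paper also exploits the multiplicativity of these averages under tensor products. The idea of measuring the rank of a polynomial by a Gowers norm, which makes regularization unnecessary, is due to Gowers and Wolf~\cite{GW}. What appears to be new is the tensor product lemma (Lemma~\ref{lem:tensor}) and its combination with Lemma~\ref{lem:absorb}. Together they replace both the invariance theorem and the Erd\H{o}s--Lov\'asz--Spencer argument.

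\paragraph{Paper organization}
Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:forms} and~\ref{sec:fourier} contain four short lemmas that do not involve $\cD$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} comments on small fields.

\section{Proof overview}\label{sec:overview}

In this outline, call a bounded function \emph{null} if its correlation with $\cD$ is negligible. There are two ways to make new null functions from a null function $f$. We may average affine images of $f$, because correlation is an affine invariant semi-norm. We may also pass to any function with almost the same averages over systems of at most $q$ linear forms, because the test cannot tell the two apart. These two moves show that if $f$ is null and unbiased, then $f\otimes g$ is null for every bounded $g$.

Let $k$ be least such that a small $U^{k+1}$ norm forces a function to be null. One implication of the theorem then holds by definition. The minimality of $k$ yields a polynomial $P$ of degree at most $k$ such that $\ep(P)$ has small $U^k$ norm but is not null. Now let $f$ be null and unbiased, and let $Q\in\Poly_k$. Each of the following functions is null in turn:
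$$f\quad\longrightarrow\quad f\otimes\ep(P)\quad\longrightarrow\quad\big(f\,\ep(-Q)\big)\otimes\ep(P)\quad\longrightarrow\quad\ip{f,\ep(Q)}\cdot\big(1\otimes\ep(P)\big).$$
The second arrow is valid because the factor $\ep(P)$ kills every average that could detect $Q$. The third is an average over translations of the first variable. As $\ep(P)$ is not null, $\ip{f,\ep(Q)}$ must be negligible. By the inverse theorem, so is $\|f\|_{U^{k+1}}$.

\section{Systems of linear forms}\label{sec:forms}

Fix $q\ge2$. A \emph{system} $\cL$ consists of distinct points $x_1,\dots,x_m\in\F_p^q$, where $1\le m\le q$, and exponents $\alpha_1,\dots,\alpha_m\in\{0,1\}$. For $f:V\to\D$ put
$$t_\cL(f):=\E_A\prod_{j=1}^m\conj^{\alpha_j}f(Ax_j),$$
where $A:\F_p^q\to V$ is a random affine map. Explicitly, $Ax=X_0+\sum_i x(i)X_i$, so the $Ax_j$ are linear forms in random points $X_0,\dots,X_q\in V$. For $\D$-valued functions $f,g$, possibly on different spaces, define the pseudometric
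$$d(f,g):=\max_\cL|t_\cL(f)-t_\cL(g)|.$$

\begin{observation}\label{obs}
The following hold for $\D$-valued functions.
\begin{enumerate}
\item[(i)] $t_\cL(f\otimes g)=t_\cL(f)t_\cL(g)$. Hence $d(f\otimes1,f)=0$ and $d(f\otimes g,f\otimes g')\le d(g,g')$.
\item[(ii)] For each $\delta>0$, any collection of functions has a finite \emph{$\delta$-net}, that is, a finite subcollection that comes within distance $\delta$ of every member.
\end{enumerate}
\end{observation}
Indeed, the two components of a random affine map into $V\times W$ are independent, which gives (i). The vectors $(t_\cL(f))_\cL$ lie in a bounded subset of a finite dimensional complex vector space, which gives (ii).

Both lemmas of this section come from one inequality. For an affine function $\ell:\F_p^q\to\F_p$ and $y\in V$, let $\ell y$ be the affine map $x\mapsto\ell(x)y$. For any complex function $\Phi$ of $A$, Cauchy--Schwarz gives
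$$|\E_A\Phi(A)|^2\le\E_A|\E_Y\Phi(A+\ell Y)|^2=\E_{A,Y}\big[\Phi(A+\ell Y)\overline{\Phi(A)}\big].$$
Start with $\Phi(A)=\prod_jf_j(Ax_j)$ and apply this with affine functions $\ell_1,\dots,\ell_s$ in succession, each time using Cauchy--Schwarz to move the square inside the average over the earlier $Y_i$. We get
\begin{equation}\label{eq:CS}
\Big|\E_A\prod_{j=1}^mf_j(Ax_j)\Big|^{2^s}\le\E_{A,Y_1,\dots,Y_s}\prod_{j=1}^m\big(\Delta_{\ell_1(x_j)Y_1}\cdots\Delta_{\ell_s(x_j)Y_s}f_j\big)(Ax_j).
\end{equation}

The first lemma is a case of the generalized von Neumann inequality~\cite{Gow,GT10}.

\begin{lemma}\label{lem:vN}
Every $f:V\to\D$ and every system $\cL$ satisfy $|t_\cL(f)|\le\|f\|_{U^{q-1}}$.
\end{lemma}
\begin{proof}
Each $\D$-valued function is the average of two functions of modulus one. So it is enough to bound $|\E\prod_jf_j(Ax_j)|$ when $f_m=\conj^{\alpha_m}f$ and $|f_j|\equiv1$ for $j<m$. Take $s=q-1$. Since the points $x_j$ are distinct, we can choose $\ell_1,\dots,\ell_s$ with $\ell_i(x_m)=1$ for all $i$, and $\ell_j(x_j)=0$ for $j<m$. For $j<m$ the $j$-th factor on the right of~\eqref{eq:CS} is $1$, because $\Delta_0f_j\equiv1$. What remains is $\|f\|_{U^s}^{2^s}$.
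\end{proof}

Let $k\ge1$ and $P\in\Poly_k(V)$. The $k$-fold additive derivative of $P$ in directions $y_1,\dots,y_k$ does not depend on the base point, and is therefore additive in each direction. Thus there is a $k$-linear form $T:V^k\to\F_p$ with
\begin{equation}\label{eq:T}
\Delta_{y_1}\cdots\Delta_{y_k}\ep(P)\equiv\ep(T(y_1,\dots,y_k)),\qquad\|\ep(P)\|_{U^k}^{2^k}=\E\,\ep(T(Y_1,\dots,Y_k)).
\end{equation}
The estimate for $t_\cL(\ep(P))$ in the next proof is of a familiar kind; compare~\cite{GW,HL2}.

\begin{lemma}[Absorbing a polynomial]\label{lem:absorb}
Let $k\ge1$, $f:V\to\D$, $Q\in\Poly_k(V)$ and $P\in\Poly_k(W)$. Then
$$d\Big(f\otimes\ep(P),\ \big(f\,\ep(-Q)\big)\otimes\ep(P)\Big)\le2\|\ep(P)\|_{U^k}.$$
\end{lemma}
\begin{proof}
Fix a system $\cL$. By Observation~\ref{obs}(i), it suffices to show that
$$t_\cL(f\,\ep(-Q))=t_\cL(f)\qquad\text{or}\qquad|t_\cL(\ep(P))|\le\|\ep(P)\|_{U^k}.$$
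Consider the linear functional $\lambda(R):=\sum_j(-1)^{\alpha_j}R(x_j)$ on $\Poly_k(\F_p^q)$. If it vanishes identically, then $\lambda(Q\circ A)=0$ for every affine $A$, and the first alternative holds.

Otherwise $\lambda$ is nonzero on a monomial. So $c:=\lambda(\ell_1\cdots\ell_k)\ne0$, where each $\ell_i$ is a coordinate function or the constant $1$. Apply~\eqref{eq:CS} with $s=k$ and $f_j=\conj^{\alpha_j}\ep(P)$. By~\eqref{eq:T},
$$|t_\cL(\ep(P))|^{2^k}\le\E\,\ep(c\,T(Y_1,\dots,Y_k))=\E\,\ep(T(cY_1,Y_2,\dots,Y_k))=\|\ep(P)\|_{U^k}^{2^k},$$
which is the second alternative.
\end{proof}

\section{Higher-order Fourier analysis}\label{sec:fourier}

We need two known facts about polynomial phases, and we include their proofs.

\begin{lemma}[{Gowers and Wolf~\cite[Section 3]{GW}}]\label{lem:dual}
If $k\ge1$, $P\in\Poly_k(V)$ and $f:V\to\C$, then
$$|\ip{f,\ep(P)}|\cdot\|\ep(P)\|_{U^k}\le\|f\|_{U^k}.$$
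\end{lemma}
\begin{proof}
In~\eqref{eq:GCS} take $f_S=f$ for $S=\{1,\dots,k\}$, and $f_S=\ep(P)$ for all other $S$. By~\eqref{eq:T}, the product on the left is $\big(f\,\ep(-P)\big)(X+Y_1+\dots+Y_k)\cdot\ep(T(Y_1,\dots,Y_k))$. Averaging first over $X$, we obtain
$$|\ip{f,\ep(P)}|\cdot\|\ep(P)\|_{U^k}^{2^k}\le\|f\|_{U^k}\|\ep(P)\|_{U^k}^{2^k-1},$$
and the lemma follows.
\end{proof}

The second fact is the basic energy increment argument of Green and Tao~\cite{GT08}. It makes no claim about the rank of the polynomials.

\begin{lemma}[Weak decomposition]\label{lem:decompose}
Let $1\le k<p$ and $\eta>0$. There is $M$ such that for every space $V$ and every $g:V\to\D$ there is a $\D$-valued function
$$h=\sum_{j=1}^Mc_j\,\ep(P_j),\qquad|c_j|\le1,\quad P_j\in\Poly_k(V),$$
for which $\|g-h\|_{U^{k+1}}\le\eta$ and $g-h$ is orthogonal to every $\ep(P_j)$.
\end{lemma}
\begin{proof}
Given $R_1,\dots,R_C\in\Poly_k(V)$, let $h$ be obtained by averaging $g$ over each level set of $(R_1,\dots,R_C)$. This $\D$-valued function is the orthogonal projection of $g$ onto the functions of $R_1,\dots,R_C$. Start with $C=0$. If $\|g-h\|_{U^{k+1}}>\eta$, then Theorem~\ref{thm:inverse}, applied to $(g-h)/2$, gives $R_{C+1}\in\Poly_k(V)$ with $|\ip{g-h,\ep(R_{C+1})}|\ge\gamma$, where $\gamma=\gamma(p,k,\eta)>0$. Add it to the list. The new projection $h'$ satisfies
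$$\|h'\|_2^2-\|h\|_2^2=\|h'-h\|_2^2\ge|\ip{h'-h,\ep(R_{C+1})}|^2=|\ip{g-h,\ep(R_{C+1})}|^2\ge\gamma^2.$$
So the process stops with $C\le\gamma^{-2}$. Write $h=H(R_1,\dots,R_C)$ with $H:\F_p^C\to\D$. The Fourier expansion of $H$ gives the required sum, in which the $P_j$ are the linear combinations of $R_1,\dots,R_C$. Pad it with zero terms to length $M:=p^{\lfloor\gamma^{-2}\rfloor}$.
\end{proof}

\section{Characterization of correlation testable properties}\label{sec:main}

Let $\cD$ be as in Theorem~\ref{thm:main}. For $f:V\to\C$, identify $V$ with $\F_p^n$ and put $\nD{f}:=\|f\|_{u(D_n)}$. By {\bf A2} the identification does not matter. On each space $\nD{\cdot}$ is a semi-norm, invariant under affine bijections. By Cauchy--Schwarz and {\bf A1} respectively,
\begin{equation}\label{eq:basic}
\nD{f}\le\|f\|_2\qquad\text{and}\qquad\nD{f}\le\nD{f\otimes1}=\nD{1\otimes f},
\end{equation}
where $1$ is the constant function on any space.

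\subsection{From tests to averages over linear forms}

The next lemma is the only place where testability and sparsity are used.

\begin{lemma}\label{lem:local}
For every $\eps>0$ there are $\delta>0$ and $n_1$ with the following property. If $f:V\to\D$ and $g:W\to\D$ satisfy $\dim V\ge n_1$, $d(f,g)\le\delta$ and $\nD{g}\ge\eps$, then $\nD{f}\ge\delta$.
\end{lemma}
\begin{proof}
Let $\delta_0,\theta^-,\theta^+$ be given by Definition~\ref{def:test} for $\eps/4$, and set
$$\delta:=\min\{\delta_0/2,\ 2^{-q-2}(\theta^+-\theta^-)\}.$$
Fix a finite $\delta$-net for the collection of all $\D$-valued $g$ with $\nD{g}\ge\eps$. Once $n=\dim V$ exceeds the dimensions occurring in the net, we can replace $g$ by a function $g'\otimes1$ on an $n$-dimensional space, with $g'$ in the net. By~\eqref{eq:basic} and Observation~\ref{obs}(i), it is thus enough to rule out, for large $n$, functions $f,g:\F_p^n\to\D$ with
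$$\nD{f}<\delta,\qquad\nD{g}\ge\eps,\qquad d(f,g)\le2\delta.$$
Multiplying both by one constant of modulus one preserves these conditions. So we may assume that $\ip{g,\ep(\rg)}$ is real and at least $\eps$ for some $\rg\in D_n$. All $o(1)$ terms below are uniform in $f$ and $g$.

\emph{Rounding.} Let $\FF:\F_p^n\to\F_p$ be a random function with independent values, where
\begin{equation}\label{eq:round}
\Pr[\FF(x)=a]=\frac1p\Big(1+\frac12f(x)\ep(-a)+\frac12\overline{f(x)}\ep(a)\Big).
\end{equation}
These numbers are nonnegative and sum to $1$. The mean $\tilde f(x):=\E\,\ep(\FF(x))$ is $f(x)/2$ for odd $p$, and $\operatorname{Re}f(x)$ for $p=2$. Define $\GG$ and $\tilde g$ from $g$ in the same way. In both cases $\nD{\tilde f}<\delta$ and $\nD{\tilde g}\ge\eps/2$; for $p=2$ this uses that $\ep$ is real valued. For fixed $\tau>0$, Hoeffding's inequality~\cite{Hoe}, a union bound and {\bf A3} give
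$$\Pr\big[\nD{\ep(\FF)-\tilde f}>\tau\big]\le4|D_n|e^{-\tau^2p^n/4}=o(1),$$
and likewise for $\GG$. So with probability $1-o(1)$ we have $\nD{\ep(\FF)}\le\delta_0$ and $\nD{\ep(\GG)}\ge\eps/4$.

Let $B$ be a random affine bijection of $\F_p^n$. Let $\pi(f)$ and $\pi(g)$ be the overall probabilities that the test accepts $\FF\circ B$ and $\GG\circ B$. As $B$ preserves correlation with $\cD$,
\begin{equation}\label{eq:gap}
\pi(g)-\pi(f)\ge\theta^+-\theta^--o(1).
\end{equation}

\emph{Expanding the acceptance probability.} Condition on the queries. For $n\ge q$, the distinct queried points can be written as $\iota(x_1),\dots,\iota(x_m)$, where $m\le q$ and $\iota:\F_p^q\to\F_p^n$ is an affine injection. Then $A:=B\circ\iota$ is a uniform affine injection. Given $A$, the test accepts $\FF\circ B$ with probability
$$\sum_{a\in\F_p^m}\Gamma'(a)\prod_{j=1}^m\Pr[\FF(Ax_j)=a_j],$$
where $\Gamma'(a)\in[0,1]$ is the probability of accepting the answers $a$. This expression lies in $[0,1]$ for every affine map $A$, and a uniform affine map is injective with probability at least $1-p^{q-n}$. Hence we may average over all affine maps, at the cost of an error $o(1)$.

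Now substitute~\eqref{eq:round} and expand. The average becomes a constant plus a linear combination of the numbers $t_\cL(f)$. The constant and the coefficients do not depend on $f$, and their absolute values sum to at most $p^m(2/p)^m\le2^q$. Averaging over the queries,
$$|\pi(g)-\pi(f)|\le2^qd(f,g)+o(1)\le\tfrac12(\theta^+-\theta^-)+o(1).$$
For large $n$ this contradicts~\eqref{eq:gap}.
\end{proof}

Call a sequence $(f_n:V_n\to\D)$ \emph{null} if $\dim V_n\to\infty$ and $\nD{f_n}\to0$. By Lemma~\ref{lem:local}, for any $\D$-valued functions $g_n$,
\begin{equation}\label{eq:transfer}
(f_n)\text{ is null and }d(f_n,g_n)\to0\quad\Longrightarrow\quad\nD{g_n}\to0.
\end{equation}

\subsection{Tensor products}

\begin{lemma}[Tensor product lemma]\label{lem:tensor}
If $(f_n)$ is null and $\E f_n\to0$, then $(f_n\otimes g_n)$ is null for every sequence $(g_n:W_n\to\D)$.
\end{lemma}
\begin{proof}
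We first treat a fixed function $g:W\to\D$. Let $f:V\to\D$, let $w\in W$, and let $\Lambda:W\to V$ be a random linear map. For $y\ne w$ the point $\Lambda(y-w)$ is uniform in $V$, so
$$\E_\Lambda f\big(x+\Lambda(y-w)\big)=f(x)\,1_{y=w}+(\E f)\,1_{y\ne w}.$$
The left side is an average of compositions of $f\otimes1_W$ with the affine bijections $(x,y)\mapsto(x+\Lambda(y-w),y)$. Therefore $\nD{f\otimes1_{\{w\}}}\le\nD{f\otimes1_W}+|\E f|$. Since $g=\sum_wg(w)1_{\{w\}}$,
$$\nD{f\otimes g}\le|W|\big(\nD{f\otimes1_W}+|\E f|\big).$$
We have $d(f_n,f_n\otimes1_W)=0$, so $\nD{f_n\otimes1_W}\to0$ by~\eqref{eq:transfer}. Thus $\nD{f_n\otimes g}\to0$.

Now suppose that $\nD{f_n\otimes g_n}\ge\eps>0$ for infinitely many $n$, and take $\delta$ from Lemma~\ref{lem:local}. By Observation~\ref{obs}, there is a single $g$ such that $d(f_n\otimes g,f_n\otimes g_n)\le d(g,g_n)\le\delta$ for infinitely many of these $n$. Lemma~\ref{lem:local} then gives $\nD{f_n\otimes g}\ge\delta$ infinitely often, contrary to the first part.
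\end{proof}

\subsection{Finding the degree}

Assume in this subsection that $\cD$ contains a non-constant function $\rg$. Say that $U^s$ \emph{controls} $\cD$ if for every $\eps>0$ there is $\eta>0$ such that, on every space, each $\D$-valued $g$ with $\|g\|_{U^s}\le\eta$ has $\nD{g}\le\eps$.

The norm $U^{q-1}$ controls $\cD$. Indeed, $d(0,g)\le\|g\|_{U^{q-1}}$ by Lemma~\ref{lem:vN}, and we can apply Lemma~\ref{lem:local} with $f=0$ on a large space. On the other hand $U^1$ does not control $\cD$. With $b:=\E\,\ep(\rg)$, the function $(\ep(\rg)-b)/2$ has mean zero, while its inner product with $\ep(\rg)$ is $(1-|b|^2)/2>0$. So we can fix $k$ such that
\begin{equation}\label{eq:k}
1\le k\le q-2,\qquad U^{k+1}\text{ controls }\cD,\qquad U^k\text{ does not control }\cD.
\end{equation}
Since $p\ge q-1$, we have $k<p$.

\begin{lemma}\label{lem:witness}
There are $c>0$, spaces $W_n$ and polynomials $P_n\in\Poly_k(W_n)$ such that $\|\ep(P_n)\|_{U^k}\to0$ and $\nD{\ep(P_n)}\ge c$ for all $n\in\N$.
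\end{lemma}
\begin{proof}
As $U^k$ does not control $\cD$, there are $\eps>0$ and $\D$-valued functions $g_n$ with $\|g_n\|_{U^k}\to0$ and $\nD{g_n}\ge3\eps$. Let $\eta$ correspond to $\eps$ in the control by $U^{k+1}$, and let
$$h_n=\sum_{j=1}^Mc_{n,j}\,\ep(P_{n,j})$$
be given by Lemma~\ref{lem:decompose} for $g_n$ and $\eta$. Then $\nD{(g_n-h_n)/2}\le\eps$, and so $\nD{h_n}\ge\eps$.

Pass to a subsequence along which $\|\ep(P_{n,j})\|_{U^k}$ converges for each $j$, and let $J$ be the set of $j$ for which the limit is zero. Write $h_n=u_n+v_n$, where $u_n$ collects the terms with $j\in J$. By the triangle inequality, $\|g_n-u_n\|_{U^k}\to0$. Since $g_n-h_n$ is orthogonal to $v_n$, Lemma~\ref{lem:dual} gives, for large $n$,
$$\|v_n\|_2^2=\ip{h_n-u_n,v_n}=\ip{g_n-u_n,v_n}\le\sum_{j\notin J}\frac{\|g_n-u_n\|_{U^k}}{\|\ep(P_{n,j})\|_{U^k}}\longrightarrow0.$$
By~\eqref{eq:basic}, $\nD{u_n}\ge\eps/2$ for large $n$. For each such $n$, some $j\in J$ has $\nD{\ep(P_{n,j})}\ge\eps/(2M)$. These polynomials, renumbered, are as required.
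\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

Let $(\ff_n)$ be unbiased and put $f_n:=\ep(\ff_n)$. If all functions in $\cD$ are constant, then $\nD{f_n}\le\|f_n\|_{U^1}\to0$, and the theorem holds with $k=0$. Otherwise take $k$ as in~\eqref{eq:k}. Since $U^{k+1}$ controls $\cD$, if $\|f_n\|_{U^{k+1}}\to0$ then $\nD{f_n}\to0$.

Conversely, suppose that $\nD{f_n}\to0$. Take $c$ and $P_n$ from Lemma~\ref{lem:witness}. Choose $Q_n\in\Poly_k(\F_p^n)$ with $|\ip{f_n,\ep(Q_n)}|=\|f_n\|_{u(\Poly_k)}$, and set
$$g_n:=\big(f_n\,\ep(-Q_n)\big)\otimes\ep(P_n).$$
The sequence $(f_n\otimes\ep(P_n))$ is null by Lemma~\ref{lem:tensor}, and $d(f_n\otimes\ep(P_n),g_n)\to0$ by Lemma~\ref{lem:absorb}. So $\nD{g_n}\to0$ by~\eqref{eq:transfer}. The average of the translates $(x,y)\mapsto g_n(x+z,y)$ over $z\in\F_p^n$ is the function $\ip{f_n,\ep(Q_n)}\cdot(1\otimes\ep(P_n))$. By affine invariance and~\eqref{eq:basic},
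$$c\,\|f_n\|_{u(\Poly_k)}\le|\ip{f_n,\ep(Q_n)}|\cdot\nD{1\otimes\ep(P_n)}\le\nD{g_n}\longrightarrow0.$$
Theorem~\ref{thm:inverse} now gives $\|f_n\|_{U^{k+1}}\to0$. \qed

\section{Concluding remarks}\label{sec:conclusion}

The hypothesis $p\ge q-1$ served only to make Theorem~\ref{thm:inverse} available, and part of the conclusion survives without it. Tao and Ziegler~\cite{TZ2} proved that Theorem~\ref{thm:inverse} holds for all $p$ and $k$ if the phases $\ep(P)$ are replaced by \emph{non-classical} phases. These are the functions $\phi$ with $\phi(0)=1$ and $\Delta_{y_1}\cdots\Delta_{y_{k+1}}\phi\equiv1$ for all $y_1,\dots,y_{k+1}$. They form a group, take values in the $p^k$-th roots of unity, and satisfy~\eqref{eq:T}; see~\cite{TZ2}.

We used no other property of $\ep(P)$ in Lemmas~\ref{lem:absorb}, \ref{lem:dual}, \ref{lem:decompose} and~\ref{lem:witness}. They therefore hold for non-classical phases, with the Fourier expansion in Lemma~\ref{lem:decompose} taken over $(\mathbb{Z}/p^k\mathbb{Z})^C$. The polynomial $Q$ in Lemma~\ref{lem:absorb} is kept classical. Section~\ref{sec:finish}, without its last sentence, then gives the following for every $p$ and $q$. If a proper dual contains a non-constant function and is correlation testable with $q$ queries, then for some $1\le k\le q-2$ all unbiased sequences satisfy
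$$\|\ep(\ff_n)\|_{U^{k+1}}\to0\quad\Longrightarrow\quad\|\ep(\ff_n)\|_{u(D_n)}\to0\quad\Longrightarrow\quad\|\ep(\ff_n)\|_{u(\Poly_k)}\to0.$$
This does not decide the question, raised in~\cite{HL}, of whether classical cubic polynomials over $\F_2$ are correlation testable.

\end{document}
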